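# Sharp criteria for transience and unique extension of time changed reflecting Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Fukushima proved that reflecting Brownian motion on an unbounded uniform domain in $\mathbb R^d$, $d\ge3$, is transient, and that its time change has exactly one genuine symmetric diffusion extension. We prove the same for all unbounded $\psi$-John domains with $\int^\infty\psi^{1-d}<\infty$. For concave $\psi$, this condition is necessary for each of the two conclusions. For Gromov hyperbolic domains, and for horns with an arbitrary continuous profile, we give necessary and sufficient conditions for both conclusions. We also count the extensions without any geometric hypothesis.

## 1. Introduction

Throughout, $d\ge3$, $D\subset\mathbb R^d$ is a domain, and $B_R=B(0,R)$. Put
$$\mathrm{BL}=\mathrm{BL}(D)=\{u\in L^2_{\rm loc}(D):\nabla u\in L^2(D)\},\qquad \mathbf D(u,v)=\int_D\nabla u\cdot\nabla v\,dx .$$
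Let $W_e=W_e(D)$ be the extended Dirichlet space of $(\frac12\mathbf D,W^{1,2}(D))$. We call $D$ transient or recurrent if this form is. Define
$$N(D)=\dim(\mathrm{BL}/W_e)\in\{0,1,2,\dots,\infty\}.$$
Then $N(D)=0$ exactly when $D$ is recurrent (see §2). In the transient case, $N(D)$ is the dimension of the space $\mathbb H^*(D)$ of finite-energy Neumann harmonic functions in [CF1].

Let $\mathcal D$ be the class of domains for which the form is regular on $\overline D$. It contains all domains with continuous boundary. For transient $D\in\mathcal D$, fix a strictly positive $m\in C_b(\overline D)\cap L^1(D)$. Let $Y$ be the time change of reflecting Brownian motion by the measure $m=1_Dm(x)dx$.

As in [CF1, Theorem 3.4], an *extension* of $Y$ is an $m$-symmetric diffusion with no killing inside, on a Lusin space that contains $\overline D$ as a dense open subset of full measure, whose part on $\overline D$ is $Y$. Exceptional sets of starting points are ignored, and extensions with the same Dirichlet form on $L^2(D;m)$ are identified. An extension is *genuine* if it is not $Y$.

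### Previous results

- Chen and Fukushima [CF1] proved that $D\in\mathcal D$ is transient if it contains an unbounded uniform domain. If $D\setminus\overline{B_r}$ is an unbounded uniform domain, they proved that $N(D)=1$ and that $Y$ has exactly one genuine extension.
- In [CF2] they treated Lipschitz domains that split, outside a ball, into $n$ Lipschitz branches, each *assumed* to have $N=1$. Then $N(D)=n$, and the extensions are classified by partitions of the branches.
- For unbounded John domains, which include uniform and inner uniform ones, $N=1$ can be deduced from Hurri-Syrjänen's Sobolev–Poincaré inequality [H]; see also [SZ]. Two-sided Gaussian bounds for the Neumann heat kernel give $N\le1$ on inner uniform domains [GS] and on convex domains. Parabolicity of uniform domains in metric spaces is studied in [KRST].
- Pinsky [P] proved that a horn with profile $f$ is transient if and only if $\int^\infty f^{1-d}<\infty$. He assumes $f\in C^3$ and several asymptotic conditions, including $f'\to0$ and $ff''\to0$.

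### New results

For $D\ne\mathbb R^d$ put $\delta(x)=\operatorname{dist}(x,\partial D)$. A *gauge* is a continuous nondecreasing function $\psi$ on $[0,\infty)$ with $\psi(t)=t$ on $[0,1]$. A domain $D\neq\mathbb R^d$ is *$\psi$-John* if, for some $c>0$, any two of its points are joined by a curve $\gamma:[0,\ell]\to D$, parametrized by arclength, with
$$\delta(\gamma(t))\ge c\,\psi(\min\{t,\ell-t\}).\tag{1.1}$$
Uniform domains are $\psi$-John with $\psi(t)=t$ [NV, Theorem 2.14].

**Theorem 1.** Let $\psi$ be a gauge.

(a) Suppose $\int_1^\infty\psi^{1-d}dt<\infty$. If $D$ contains an unbounded $\psi$-John domain, then $D$ is transient. If $D$ agrees with such a domain outside a bounded set, then $N(D)=1$. In that case, for $D\in\mathcal D$, the process $Y$ has exactly one genuine extension.

(b) Suppose $\psi$ is concave and $\int_1^\infty\psi^{1-d}dt=\infty$. Then there are unbounded $\psi$-John domains $D_0,D_1$ with locally Lipschitz boundary such that $D_0$ is recurrent and $N(D_1)\ge2$. On $D_1$ the genuine extension is not unique.

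For example, take $\psi(t)=t^\theta$ for $t\ge1$, with $0<\theta\le1$. The conclusions of [CF1] hold for the whole $\psi$-John class exactly when $\theta>1/(d-1)$. The results above for uniform and John domains concern $\theta=1$.

The next theorem characterizes individual domains. Let $k$ be the quasihyperbolic metric of $D\ne\mathbb R^d$, with length element $ds/\delta$. The domain is *Gromov hyperbolic* if $(D,k)$ is. This class contains the uniform and inner uniform domains and their quasiconformal images [BHK].

Fix $o\in D$. Let $\mathcal G$ be the space of $k$-geodesic rays from $o$, parametrized by $k$-length, with the topology of locally uniform convergence. For $\alpha,\beta\in\mathcal G$ put
$$(\alpha|\beta)=\sup_{s,t}\tfrac12\big(s+t-k(\alpha(s),\beta(t))\big),\qquad K(\alpha,\beta)=\int_0^{(\alpha|\beta)}\delta(\alpha(t))^{2-d}dt,$$
$$\varrho(\alpha)=K(\alpha,\alpha)=\int_\alpha\delta^{1-d}ds .$$
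Write $\alpha\sim\beta$ if $(\alpha|\beta)=\infty$, that is, if the rays define the same point of the Gromov boundary. Call a Borel set of rays *polar* if it carries no probability measure $\mu$ with $\iint K\,d\mu\,d\mu<\infty$. Finally, put
$$\mathcal R=\{\alpha\in\mathcal G:|\alpha(t)|\to\infty\},\qquad \mathcal R_0=\{\alpha\in\mathcal R:\varrho(\alpha)<\infty\},\qquad\mathcal R_1=\mathcal R\setminus\mathcal R_0,$$
and let $n_0\le\infty$ be the number of $\sim$-classes in $\mathcal R_0$.

**Theorem 2.** If $D$ is Gromov hyperbolic, then
$$N(D)=\begin{cases}n_0&\text{if }\mathcal R_1\text{ is polar},\\ \infty&\text{otherwise.}\end{cases}$$
In particular, $D$ is transient if and only if $\mathcal R$ is not polar. For transient $D\in\mathcal D$, the genuine extension is unique if and only if $n_0=1$ and $\mathcal R_1$ is polar.

The transience criterion resembles that of Lyons for trees [L]. Hyperbolicity alone does not account for it: there are transient hyperbolic graphs of bounded degree with a single boundary point [CFG].

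**Theorem 3.** Let $f:[0,\infty)\to(0,\infty)$ be any continuous function, and let $D=\{(x_1,x'):x_1>0,\ |x'|<f(x_1)\}$. Then $N(D)=1$ if $\int_1^\infty\delta(te_1)^{1-d}dt<\infty$, and $N(D)=0$ otherwise.

The last theorem removes the branch and Lipschitz hypotheses from the count in [CF2]. Let $\operatorname{Bell}(n)$ be the number of partitions of an $n$-element set.

**Theorem 4.** Let $D\in\mathcal D$ be transient and put $N=N(D)$.

- If $N<\infty$, then $Y$ has exactly $\operatorname{Bell}(N+1)-1$ genuine extensions, of which $\operatorname{Bell}(N)$ are conservative.
- If $N=\infty$, both numbers are $2^{\aleph_0}$.

In particular, the genuine extension is unique if and only if $N=1$.

The assertions about extensions in Theorems 1 and 2 follow from Theorem 4, so §§2–5 deal only with $N(D)$. The proof in [CF1] uses a Sobolev extension operator, which our domains need not have. We replace it by a maximum principle at infinity that holds in every proper subdomain of $\mathbb R^d$ (Proposition 3.1).

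## 2. Preliminaries

### The space $W_e$

The space BL is a Hilbert space whose squared norm is $\mathbf D(u,u)$ plus the square of the mean of $u$ over a fixed ball compactly contained in $D$. It embeds continuously in $L^2_{\rm loc}(D)$, and $W_e$ is the closure of $W^{1,2}(D)$ in it; see [CF1, §2]. Truncations of $u\in\mathrm{BL}$ converge to $u$. We use four standard facts.

**(W1)** If $u_n\in W_e$, $\sup_n\mathbf D(u_n,u_n)<\infty$ and $u_n\to u\in \mathrm{BL}$ a.e., then $u\in W_e$. This follows from the Banach–Saks theorem.

**(W2)** If $u\in\mathrm{BL}$, $v\in W_e$ and $|u|\le|v|$, then $u\in W_e$. Indeed, apply (W1) to $(u\wedge|v_n|)\vee(-|v_n|)$, where $v_n\in W^{1,2}(D)$ approximate $v$.

**(W3)** Bounded BL functions with bounded support lie in $W^{1,2}(D)$ and are dense in $W_e$.

**(W4)** Every $u\in\mathrm{BL}$ is the sum of an element of $W_e$ and a harmonic function. This follows by orthogonal projection modulo constants and Weyl's lemma.

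The domain is recurrent if $1\in W_e$ and transient otherwise [FOT, §1.6]. By (W2) and truncation, recurrence is equivalent to $N(D)=0$. If $D'\subset D$, restriction maps $W_e(D)$ into $W_e(D')$. So transience passes from $D'$ to $D$.

**Lemma 2.1.** If $D\setminus B_R=D'\setminus B_R$, then $N(D)=N(D')$.

*Proof.* We use the cutoff argument of [CF1, Proposition 3.6]. Let $\chi$ be smooth, equal to $0$ on $B_{R+1}$ and to $1$ off $B_{R+2}$. Multiplication by $\chi$ sends bounded BL functions on either domain to bounded BL functions on the other. It preserves membership in $W_e$, by (W1) applied to a uniformly bounded approximating sequence. By (W3), the two maps are mutually inverse modulo $W_e$. Since bounded functions are dense in BL, the quotients have the same dimension. ∎

### Cells and weights

Until §6, assume $D\ne\mathbb R^d$ and fix $o\in D$. The letters $C,c$ denote positive constants that may depend on the fixed data. Note that $\delta(x)\le|x|+C$.

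The space $(D,k)$ is proper and geodesic, and
$$|x-y|\le(e^{k(x,y)}-1)\delta(x),\qquad \Big|\log\frac{\delta(x)}{\delta(y)}\Big|\le k(x,y);$$
see [GO, BHK]. Also $k(x,y)\le |x-y|/(\delta(x)-|x-y|)$ if $|x-y|<\delta(x)$.

Let $\eta=1/100$, let $\{z_i\}_{i\ge1}$ be a maximal $\eta$-separated set in $(D,k)$, and put $\delta_i=\delta(z_i)$. Let $V_i\subset U_i\subset U_i^*$ be the open $k$-balls about $z_i$ of radii $\eta/2$, $\eta$ and $1/2$. We call the $U_i$ *cells*. The inequalities above and a comparison of volumes give the following.

- The cells cover $D$, and $U_i\subset B(z_i,\delta_i/50)$.
- The $V_i$ are disjoint, $|V_i|\asymp\delta_i^d$, and $\delta\asymp\delta_i$ on $U_i^*$.
- A $k$-ball of radius $L$ contains at most $C(d,L)$ of the $z_i$. In particular, the $U_i^*$ have bounded overlap.

A *weight* is a sequence $a_i\ge0$ with $\|a\|^2:=\sum_ia_i^2\delta_i^{d-2}<\infty$. For $S\subset D$ put
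$$I(S)=\{i:U_i\cap S\ne\emptyset\},\qquad a(S)=\sum_{i\in I(S)}a_i,\qquad r(S)=\sum_{i\in I(S)}\delta_i^{2-d}.$$
By Cauchy–Schwarz, $a(S)\le\|a\|\,r(S)^{1/2}$.

All curves are locally rectifiable. If $\gamma$ starts at $x$, then
$$r(\gamma)\le C\Big(\delta(x)^{2-d}+\int_\gamma\delta^{1-d}ds\Big).\tag{2.1}$$
Indeed, for each $i\in I(\gamma)$, either $x\in U_i^*$ or $\gamma$ has $k$-length at least $\frac12-\eta$ in $U_i^*$. Now sum over $i$, using bounded overlap.

For $u\in\mathrm{BL}$, let $\bar u(x)$ be the mean of $u$ over $B(x,\delta(x)/4)$. If $u$ is harmonic, then $\bar u=u$. If $u$ has bounded support, so does $\bar u$.

Put $a^u_i=\operatorname{osc}_{U_i}\bar u$. For $x\in B(z_i,\delta_i/50)$ the averaging ball lies in $U_i^*$. Since $\delta$ is 1-Lipschitz, $\bar u$ has Lipschitz constant at most $C\delta_i^{-d}\int_{U_i^*}|\nabla u|$ on $B(z_i,\delta_i/50)$. Thus $a_i^u\le C\delta_i^{1-d/2}\|\nabla u\|_{L^2(U_i^*)}$, and
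$$\|a^u\|\le C\|\nabla u\|_2,\qquad \operatorname{osc}_S\bar u\le a^u(S)\quad\text{for connected }S.\tag{2.2}$$
The second inequality holds because the interval $\bar u(S)$ is covered by the sets $\bar u(U_i)$, $i\in I(S)$.

An *escaping curve* is a curve $\sigma:[0,\infty)\to D$ with $\sigma(0)=o$ and $|\sigma(t)|\to\infty$. It eventually avoids each cell. So if $a^u(\sigma)<\infty$, then (2.2) shows that $\bar u$ has a finite limit along $\sigma$. We denote this limit by $u[\sigma]$.

**Lemma 2.2.** If some escaping curve $\sigma$ has $\int_\sigma\delta^{1-d}ds<\infty$, then $D$ is transient.

*Proof.* By (2.1), $r(\sigma)<\infty$. For $u$ with bounded support, (2.2) gives $|\bar u(o)|\le C\,r(\sigma)^{1/2}\|\nabla u\|_2$. This extends to $W_e$ by (W3), and it fails for $u=1$. ∎

## 3. A maximum principle at infinity

For $\lambda>0$, define the *halo* of a curve $\sigma$ by
$$H_\lambda(\sigma)=\{x\in D:\operatorname{dist}(x,\sigma)\le\lambda\delta(x)\}.$$

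**Proposition 3.1.** Let $a$ be a weight, let $\lambda>0$, and let $h\in\mathrm{BL}$ be continuous. Suppose $h$ tends to $0$ along every escaping curve $\sigma$ with $a(H_\lambda(\sigma))<\infty$. Then $h\in W_e$.

The statement is in the spirit of extremal length. Step 1 below is Bojarski's maximal function argument [B]. Step 2 adapts a method for proving tightness of capacities [RS].

*Proof.* **Step 1.** We construct a locally bounded Borel function $g\in L^2(D)$ with $g\ge e^{-|x|}$ such that
$$a(H_\lambda(\sigma))\le\int_\sigma g\,ds\quad\text{for every escaping curve }\sigma.\tag{3.1}$$
Put
$$Q_i=B(z_i,(2\lambda+2)\delta_i),\qquad g_0=\sum_ia_i\delta_i^{-1}1_{Q_i},\qquad g=g_0+e^{-|x|}.$$
If $U_i$ meets $H_\lambda(\sigma)$, then $\sigma$ meets $B(z_i,(2\lambda+1)\delta_i)$. Being unbounded, $\sigma$ has length at least $\delta_i$ in $Q_i$. This proves (3.1).

Let $\mathcal M$ be the uncentered Hardy–Littlewood maximal operator. For $0\le\phi\in L^2(\mathbb R^d)$ we have $\int_{Q_i}\phi\le C\int_{V_i}\mathcal M\phi$. Since the $V_i$ are disjoint,
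$$\int g_0\phi\le C\int\Big(\sum_ia_i\delta_i^{-1}1_{V_i}\Big)\mathcal M\phi\le C\|a\|\,\|\phi\|_2 .$$
Hence $g\in L^2$.

If $y\in D\cap Q_i$, then $\delta_i\ge\delta(y)/(2\lambda+3)$. By a comparison of volumes, each dyadic range of $\delta_i$ contains a bounded number of indices with $y\in Q_i$. Since $a_i/\delta_i\le\|a\|\delta_i^{-d/2}$, we get $g_0(y)\le C\|a\|\delta(y)^{-d/2}$. So $g$ is locally bounded in $D$.

**Step 2.** Let $d_g(x,y)$ be the infimum of $\int_\gamma g\,ds$ over curves in $D$ from $x$ to $y$. Each function $d_g(\cdot,y)$ is locally Lipschitz, and its gradient has norm at most $g$ a.e. Take a dense sequence $(y_j)$ in $D$ and put
$$f_n=1\wedge\min_{j\le n}d_g(\cdot,y_j).$$
The $f_n$ are bounded in BL and decrease pointwise to $0$. Hence they tend to $0$ weakly in BL. By Mazur's lemma there are finite convex combinations $F_j$ of the $f_n$ with $\|F_j\|_{\rm BL}\le4^{-j}$. By monotonicity, $F_j\ge f_{n_j}$ for some $n_j$.

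Define $w_l=\sum_{j\ge l}2^jF_j$ pointwise. Then $w_l\to0$ in BL and a.e. On $\{w_l<1\}$ we have $f_{n_j}<2^{-j}$ for all $j\ge l$. Therefore $\{w_l<1\}$ is totally bounded for $d_g$.

**Step 3.** We claim that $\{w_l<1,\ |h|>\varepsilon\}$ is a bounded subset of $\mathbb R^d$ for every $\varepsilon>0$.

Otherwise, by total boundedness, it contains points $x_n$ with $|x_n|\to\infty$ and $d_g(x_n,x_{n+1})<2^{-n}$. Joining $o,x_1,x_2,\dots$ in turn gives an unbounded curve $\sigma$ with $\int_\sigma g\,ds<\infty$. Since $g\ge e^{-|x|}$, this curve crosses each shell $B_{R+1}\setminus B_R$ only finitely often. So it is escaping. By (3.1) and the hypothesis, $h(x_n)\to0$, a contradiction.

It follows that, for $M>0$, the function $\big((|h|\wedge M)-\varepsilon-Mw_l\big)^+$ is bounded and has bounded support. It therefore lies in $W_e$. Let $l\to\infty$, then $\varepsilon\to0$ and $M\to\infty$. By (W1), $|h|\in W_e$, and by (W2), $h\in W_e$. ∎

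**Corollary 3.2.** Suppose there are $\lambda,M<\infty$ with the following property. For any two escaping curves $\sigma,\tau$ and any $R$, some curve $\gamma\subset D\setminus B_R$ joins a point of $\sigma$ to a point of $\tau$ and satisfies
$$r\big(\gamma\setminus(H_\lambda(\sigma)\cup H_\lambda(\tau))\big)\le M.$$
Then $N(D)\le1$.

*Proof.* Let $h\in\mathrm{BL}$ be harmonic and put $a=a^h$. Let $\sigma,\tau$ be escaping curves such that $H=H_\lambda(\sigma)\cup H_\lambda(\tau)$ has $a(H)<\infty$. The limits $h[\sigma]$ and $h[\tau]$ exist. By (2.2) and Cauchy–Schwarz,
$$\operatorname{osc}_\gamma h\le a(H\setminus B_R)+M^{1/2}\Big(\sum_{i\in I(D\setminus B_R)}a_i^2\delta_i^{d-2}\Big)^{1/2}.$$
Each cell is bounded, so both terms tend to $0$ as $R\to\infty$. Hence $h[\sigma]=h[\tau]$.

Let $c$ be this common limit, or any constant if there are no such curves. Proposition 3.1 gives $h-c\in W_e$. Now apply (W4). ∎

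## 4. Proofs of Theorems 1 and 3

We use the following elementary fact.

**(C)** If $x$ and the ball $B(z,c|x-z|)$ lie in a convex subset of $D$, then $\delta(y)\ge c|y-x|$ for every $y$ on the segment $[x,z]$.

### Proof of Theorem 1(a)

By monotonicity of transience and Lemma 2.1, it suffices to prove $N(D)=1$ when $D$ is itself an unbounded $\psi$-John domain. Note that $\psi(t)\to\infty$.

Join $o$ to points $y_n$, with $|y_n|\to\infty$, by curves satisfying (1.1). By the Arzelà–Ascoli theorem, a subsequence converges to a 1-Lipschitz curve $\sigma:[0,\infty)\to\mathbb R^d$ with $\operatorname{dist}(\sigma(t),D^c)\ge c\psi(t)$. This curve lies in $D$. It is escaping because $\delta(x)\le|x|+C$, and $\int_\sigma\delta^{1-d}ds<\infty$. Lemma 2.2 gives $N(D)\ge1$.

Now let $\sigma,\tau$ be any escaping curves and let $R>0$. Choose $x\in\sigma$ and $y\in\tau$ with $|x|,|y|\ge R+L$, and join them by a curve $\gamma$ satisfying (1.1). If $\gamma(t)\in B_R$, then $\min\{t,\ell-t\}\ge L$, so $c\psi(L)\le R+C$. Thus $\gamma$ avoids $B_R$ when $L$ is large.

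The points $\gamma(t)$ with $\min\{t,\ell-t\}\le1$ lie in $H_{1/c}(\sigma)\cup H_{1/c}(\tau)$. If $\ell>2$, then (2.1) gives
$$r(\gamma|_{[1,\ell-1]})\le C\Big(c^{2-d}+2c^{1-d}\int_1^\infty\psi^{1-d}dt\Big).$$
Corollary 3.2 gives $N(D)\le1$. ∎

### Proof of Theorem 1(b)

By concavity, $\psi$ is 1-Lipschitz, $\psi(t)\le t$, and $\psi(Lt)\le L\psi(t)$ for $L\ge1$. The ratio $\psi(t)/t$ is nonincreasing. It tends to $0$, because the integral diverges and $d\ge3$.

Call an arclength-parametrized curve *good* if $\delta(\gamma(t))\ge c\psi(t)$, with $c$ fixed. A domain is $\psi$-John if any two of its points are joined to a common endpoint by good curves.

**The recurrent domain.** Let $D_0=\{x_1>0,\ |x'|<\psi(x_1)\}$. It is convex, and $\delta(x)\ge(\psi(x_1)-|x'|)/\sqrt2$. From any $x\in D_0$, go perpendicularly to the axis and then outward along it. The arclength on reaching $se_1$ is at most $s$, so this curve is good. Hence $D_0$ is $\psi$-John.

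Consider a function of $x_1$ that falls from $1$ to $0$ on $[p,q]$, with derivative proportional to $\psi^{1-d}$, and is constant on either side. Its energy on $D_0$ is
$$\omega\Big(\int_p^q\psi^{1-d}dt\Big)^{-1},\tag{4.1}$$
where $\omega$ is the volume of the unit ball in $\mathbb R^{d-1}$. Taking $p=1$ and $q\to\infty$ shows that $1\in W_e(D_0)$.

**The domain with $N\ge2$.** We join two wedges by a sequence of long bridges. Choose $p_1\ge100$ with $\psi(p_1)\le p_1/10$. Then choose inductively $q_j\ge10p_j$ and $p_{j+1}\ge10q_j$ so that
$$\int_{2p_j}^{q_j/2}\psi^{1-d}dt\ge2^j.$$
Let $D_1$ be the union of the following convex open sets:

- the wedges $A^\pm=\{\pm x_2>1+|x_1|\}$;
- the sets $P_j=D_0\cap\{p_j<x_1<q_j\}$;
- the $\psi(p_j)$-neighborhoods $T_j^+$ of the segments $[p_j(e_1+3e_2),\,p_je_1]$;
- the $\psi(q_j)$-neighborhoods $T_j^-$ of the segments $[q_je_1,\,q_j(e_1-3e_2)]$.

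This family is locally finite. The closures of two members meet only if they are consecutive in a chain $A^+,T_j^+,P_j,T_j^-,A^-$, and then the open sets overlap. So $D_1$ is connected, and near each boundary point it is a convex set or a union of two overlapping convex sets. Such a union is star-shaped with respect to a ball. Hence $\partial D_1$ is locally Lipschitz [M, §1.1.8].

Define $u=1$ on $A^+$ and on all $T_j^+$, and $u=0$ on $A^-$ and on all $T_j^-$. On $P_j$, let $u$ be the function in (4.1) for the interval $[2p_j,q_j/2]$. These definitions agree on overlaps, and $\mathbf D(u,u)\le\omega\sum_j2^{-j}<\infty$.

The wedges are transient by Lemma 2.2. If $c_1u+c_2(1-u)\in W_e(D_1)$, then restriction to $A^+$ and $A^-$ gives $c_1=c_2=0$. Thus $N(D_1)\ge2$.

It remains to check that $D_1$ is $\psi$-John. For $R\ge3q_j$, let $\Gamma_{j,R}$ be the polygonal path with successive vertices
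$$p_j(e_1+3e_2),\quad p_je_1,\quad q_je_1,\quad q_j(e_1-3e_2),\quad -Re_2 .$$
At each of its points $z$, with constants independent of $j$ and $R$,
$$\delta(z)\ge c\psi(|z|),\qquad p_j+(\text{arclength up to }z)\le C|z|.\tag{4.2}$$
The second bound is immediate on each leg. For the first, use $T_j^+$, $T_j^-$ and $A^-$ on the first, third and fourth legs. On the second leg, use $T_j^+$ within distance $\psi(p_j)/2$ of the start, $T_j^-$ within distance $\psi(q_j)/2$ of the end, and $P_j$ in between.

For each $x\in D_1\setminus A^-$ there is a point $z$ on the first three legs of some $\Gamma_{j,R}$ such that $|x-z|\le C|z|$ and (C) applies with an absolute constant:

- If $x\in A^+$, take $z=p_j(e_1+3e_2)$ with $p_j\ge|x|$.
- If $x\in T_j^\pm$, take the nearest point of the defining segment.
- If $x\in P_j$, take $z=(x_1\pm\psi(x_1))e_1$, with the sign pointing to the farther end of $P_j$. Then $|x-z|\le2\psi(x_1)$ and $B(z,\psi(x_1)/2)\subset P_j$.

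Follow $[x,z]$ and then the rest of $\Gamma_{j,R}$. By (C) and (4.2), this is a good curve from $x$ to $-Re_2$. If $x\in A^-$, the segment $[x,-Re_2]$ is good for large $R$, by (C). So any two points are joined to $-Re_2$ by good curves once $R$ is large. ∎

### Proof of Theorem 3

Take $o=e_1$. Since $f$ is locally bounded, every escaping curve meets every section $\{x_1=s\}$ with $s\ge1$.

Given $R\ge1$, let $s$ minimize $f(t)+t$ on $[R,\infty)$. Then the convex set
$$\{x_1\ge s,\ |x'|+x_1<f(s)+s\}$$
lies in $D\setminus B_R$. It contains the whole section $D\cap\{x_1=s\}$, and also the ball of radius $f(s)/3$ about $z=(s+f(s)/3)e_1$.

If an escaping curve $\sigma$ meets this section at $x$, then $|x-z|\le2f(s)$. By (C), $[x,z]\subset H_6(\sigma)$. So any two escaping curves can be joined through $z$ inside their halos, and Corollary 3.2 gives $N(D)\le1$.

If the integral converges, then $N(D)=1$ by Lemma 2.2. Suppose it diverges, and let $L=\{te_1:t\ge1\}$. This ray has length at most $\delta_i$ in $U_i$, so $r(L)=\infty$. By $\ell^2$ duality there is a weight $a$ with $a(L)=\infty$.

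We claim that $L\subset H_1(\sigma)$ for every escaping curve $\sigma$. Let $y$ be a boundary point nearest to $te_1$. If $y_1<1$, then $|te_1-o|\le\delta(te_1)$. If $y_1\ge1$, then $\sigma$ contains a point $(y_1,x')$ with $|x'|<f(y_1)=|y'|$, and this point is closer to $te_1$ than $y$ is. This proves the claim.

Thus no escaping curve has $a(H_1(\sigma))<\infty$. Proposition 3.1, applied to $h=1$, shows that $D$ is recurrent. ∎

## 5. Proof of Theorem 2

Since geodesic triangles are thin, there is $\Delta$ with the following properties, for all $\alpha,\beta\in\mathcal G$.

**(G1)** $k(\alpha(t),\beta(t))\le\Delta$ for $t<(\alpha|\beta)$.

**(G2)** Every geodesic from $\alpha(t)$ to $\beta(t)$ has a point within $k$-distance $(\alpha|\beta)+\Delta$ of $o$.

We also use the ball separation theorem for Gromov hyperbolic proper subdomains of $\mathbb R^d$ ([BHK, §7] and [BB, Theorem 0.1]).

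**(G3)** There is $\lambda$ such that, if $z$ lies on a $k$-geodesic from $x$ to $y$, then every curve in $D$ from $x$ to $y$ meets $B(z,\lambda\delta(z))$.

The use of separation properties in Sobolev estimates goes back to [BK].

The space $\mathcal G$ is compact and metrizable. By (G1), $\alpha\sim\beta$ holds if and only if $\sup_tk(\alpha(t),\beta(t))$ is finite, and then this supremum is at most $\Delta$. So the classes are closed in $\mathcal G$, and finiteness of $\varrho$ depends only on the class.

If $\alpha\in\mathcal G$ has $\varrho(\alpha)<\infty$, then $\delta(\alpha(t))\to\infty$, because $\log\delta(\alpha(t))$ is Lipschitz. Hence $\alpha\in\mathcal R_0$. In particular, $\mathcal R_0$ is a union of full classes.

**Step 1: a discrete form of the energy.** For a probability measure $\mu$ on $\mathcal G$ put
$$p_i(\mu)=\mu\{\alpha:i\in I(\alpha)\},\qquad E(\mu)=\sum_i\delta_i^{2-d}p_i(\mu)^2 .$$
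We show that $E(\mu)<\infty$ if and only if $\iint K\,d\mu\,d\mu<\infty$.

If $\alpha(t),\beta(s)\in U_i$, then $t\le(\alpha|\beta)+2\eta$, and $\alpha([t,t+\eta])\subset U_i^*$. By bounded overlap,
$$\sum_{i\in I(\alpha)\cap I(\beta)}\delta_i^{2-d}\le C\int_0^{(\alpha|\beta)+1}\delta(\alpha(t))^{2-d}dt\le C(1+K(\alpha,\beta)).$$
Integrating gives $E(\mu)\le C(1+\iint K\,d\mu\,d\mu)$.

Conversely, a ray spends time at most $2\eta$ in each cell. By (G1),
$$K(\alpha,\beta)\le C\sum_{i,j:\ k(z_i,z_j)\le\Delta+1}\delta_i^{2-d}\,1_{\{i\in I(\alpha)\}}1_{\{j\in I(\beta)\}}.$$
In this sum $\delta_i\asymp\delta_j$, and each index has a bounded number of partners. Integrating and using $2p_ip_j\le p_i^2+p_j^2$ gives $\iint K\,d\mu\,d\mu\le CE(\mu)$.

**Step 2: lower bounds for $N(D)$.** Let $\mu$ be a probability measure on $\mathcal R$ with $E(\mu)<\infty$. For $u\in\mathrm{BL}$,
$$\int a^u(\alpha)\,d\mu=\sum_ia_i^up_i(\mu)\le C\|\nabla u\|_2\,E(\mu)^{1/2}.$$
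By (2.2), $\Lambda_\mu(u)=\int u[\alpha]\,d\mu$ is therefore a continuous linear functional on BL. It vanishes on $W_e$ by (W3).

For a component $G$ of $D\setminus\overline{B_R}$, let $\mathcal R_G$ be the set of rays in $\mathcal R$ that eventually stay in $G$. The function $u_G=1_G\min\{1,|x|-R\}$ belongs to BL, and $\Lambda_\mu(u_G)=\mu(\mathcal R_G)$. So the functions $u_G$ with $\mathcal R_G$ nonpolar are linearly independent modulo $W_e$. Hence
$$\text{for each }R,\text{ at most }N(D)\text{ of the sets }\mathcal R_G\text{ are nonpolar.}\tag{5.1}$$

Suppose $\alpha,\beta\in\mathcal R$ are inequivalent. By (G2) and (G3), every curve from $\alpha(t)$ to $\beta(t)$ meets a fixed Euclidean ball, independent of $t$. So for all large $R$ the two rays belong to different sets $\mathcal R_G$. A point mass at a ray of $\mathcal R_0$ has finite energy. Therefore (5.1) gives $N(D)\ge n_0$.

Next suppose that $\mathcal R_1$ carries a probability measure $\mu$ of finite energy, and that $N=N(D)<\infty$. By (5.1), $N\ge1$, and the pairs of rays lying in a common $\mathcal R_G$ form a set of $\mu\otimes\mu$-measure
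$$\sum_G\mu(\mathcal R_G)^2\ge1/N.$$
These sets decrease as $R$ increases, and their intersection consists of equivalent pairs. For such pairs in $\mathcal R_1$ we have $K(\alpha,\beta)=\varrho(\alpha)=\infty$, which contradicts finite energy. So $N(D)=\infty$ if $\mathcal R_1$ is not polar.

It remains to prove $N(D)\le n_0$ when $\mathcal R_1$ is polar and $n_0<\infty$. Assume both from now on.

**Step 3: there is a weight $b$ with $b(\alpha)=\infty$ for every $\alpha\in\mathcal R_1$.** Call a set of rays *negligible* if some weight is infinite on all of them. Summing normalized weights shows that countable unions of negligible sets are negligible.

We first reduce to compact sets. For each $n$, the cells meeting $B_{n+1}$ satisfy $\sum\delta_i^d<\infty$, since the corresponding $V_i$ are disjoint and lie in a bounded set. So we can choose $T_n$ such that the cells meeting $B_{n+1}\cap\{k(o,\cdot)\ge T_n\}$ satisfy $\sum\delta_i^d\le4^{-n}$. Let $b^n_i=\delta_i$ for these cells and $b^n_i=0$ for the others. Then $\|b^n\|\le2^{-n}$.

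If $\alpha\in\mathcal R$ and $|\alpha(t)|<n$ for some $t\ge T_n$, then $\alpha$ later crosses $B_{n+1}\setminus B_n$. Since $\operatorname{diam}U_i\le\delta_i$, this forces $b^n(\alpha)\ge1$. The weight $\sum_nb^n$ now shows that, up to a negligible set, $\mathcal R$ is covered by the compact sets
$$\mathcal C_l=\{\alpha\in\mathcal G:|\alpha(t)|\ge n\text{ whenever }n\ge l\text{ and }t\ge T_n\}\subset\mathcal R .$$
Since $n_0<\infty$, the set $\mathcal R_0$ is closed, so each $\mathcal C_l\setminus\mathcal R_0$ is $\sigma$-compact. It thus suffices to show that a nonempty compact set $\mathcal C\subset\mathcal R_1$ is negligible.

Cells are open, so $E_n(\mu)=\sum_{i\le n}\delta_i^{2-d}p_i(\mu)^2$ is weakly lower semicontinuous. Let $\mu_n$ minimize it among probability measures on $\mathcal C$, with minimum $\kappa_n$. The $\kappa_n$ are nondecreasing. If they were bounded, a weak limit point of $(\mu_n)$ would have finite energy, contrary to polarity. So $\kappa_n\to\infty$.

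Perturbing $\mu_n$ toward the point mass at $\alpha\in\mathcal C$ gives
$$\sum_{i\le n,\ i\in I(\alpha)}\delta_i^{2-d}p_i(\mu_n)\ge\kappa_n .$$
Thus the weight $c^n_i=\kappa_n^{-1}\delta_i^{2-d}p_i(\mu_n)1_{\{i\le n\}}$ has norm $\kappa_n^{-1/2}$ and satisfies $c^n(\alpha)\ge1$ on $\mathcal C$. Summing along a subsequence with $\sum\kappa_n^{-1/2}<\infty$ shows that $\mathcal C$ is negligible.

**Step 4: the upper bound.** Let $\alpha_1,\dots,\alpha_{n_0}$ represent the classes in $\mathcal R_0$. By (2.1) and (2.2), $h[\alpha]$ exists for all $h\in\mathrm{BL}$ and $\alpha\in\mathcal R_0$. By (W4), it suffices to show that a harmonic $h\in\mathrm{BL}$ with $h[\alpha_j]=0$ for all $j$ belongs to $W_e$.

We apply Proposition 3.1 with $a=a^h+b$ and the constant $\lambda$ of (G3). Let $\sigma$ be an escaping curve whose halo $H=H_\lambda(\sigma)$ has $a(H)<\infty$. We must show that $h[\sigma]=0$.

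Let $\gamma_n$ be a $k$-geodesic from $o$ to $\sigma(n)$. By (G3), $\gamma_n\subset H$. The set $H$ is closed in $D$, so along a subsequence $\gamma_n$ converges to a ray $\alpha\subset H$.

This ray belongs to $\mathcal R$. Indeed, for $x\in H\cap B_R$, a nearest point $y$ of $\sigma$ lies in a ball depending only on $R$, and hence in a fixed compact part of $\sigma$. So $\delta(x)\ge\delta(y)/(1+\lambda)$ is bounded below. Thus $H\cap B_R$ is relatively compact in $D$, and $\alpha$ eventually stays outside it.

Since $b(\alpha)\le a(H)<\infty$, Step 3 gives $\alpha\sim\alpha_j$ for some $j$. A geodesic $S_t$ from $\alpha(t)$ to $\alpha_j(t)$ has $k$-length at most $\Delta$, so $r(S_t)\le C\delta(\alpha(t))^{2-d}\to0$. By (2.2), $h[\alpha]=h[\alpha_j]=0$.

Finally, for fixed $T$ and large $n$, (2.2) gives
$$|h(\sigma(n))-h(\gamma_n(T))|\le a\big(H\cap\{k(o,\cdot)\ge T\}\big).$$
The right side tends to $0$ as $T\to\infty$. Letting $n\to\infty$ along the subsequence, and then $T\to\infty$, gives $h[\sigma]=h[\alpha]=0$. ∎

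## 6. Proof of Theorem 4

Put $\mathcal F^0=W_e\cap L^2(m)$ and $\mathcal F^*=\mathrm{BL}\cap L^2(m)$, normed by $(\frac12\mathbf D(u,u)+\|u\|_{L^2(m)}^2)^{1/2}$. The process $Y$ has the regular Dirichlet form $(\frac12\mathbf D,\mathcal F^0)$.

The form $(\mathcal E,\mathcal F)$ of any extension is quasi-regular and strongly local, and
$$\mathcal F^0\subset\mathcal F\subset\mathcal F^*,\qquad\mathcal E=\tfrac12\mathbf D\ \text{ on }\mathcal F^0.\tag{6.1}$$
This is shown in the first part of the proof of [CF1, Theorem 3.4], from Silverstein's theorem and [CF1, Theorem 3.1]. That part makes no assumption on $N(D)$. Since $m$ is finite and there is no killing, an extension is conservative if and only if $1\in\mathcal F$.

**Lemma 6.1.** Let $\mathcal F\supset\mathcal F^0$ be a closed subspace of $\mathcal F^*$ that is stable under $u\mapsto(0\vee u)\wedge1$. Then $(\frac12\mathbf D,\mathcal F)$ is the form of an extension of $Y$.

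*Proof.* It is a Dirichlet form. We first show that $\mathcal F\cap C_b(\overline D)$ is dense in $\mathcal F$.

Let $u\in\mathcal F$ be bounded, and let $(\chi_j)$ be a locally finite partition of unity in $C_c^\infty(\mathbb R^d)$. Since $D\in\mathcal D$, there are $v_j\in W^{1,2}(D)\cap C_c(\overline D)$ within $\varepsilon2^{-j}$ of $\chi_ju$ in $W^{1,2}(D)$. Using cutoffs, we may take their supports to be locally finite. Then $v=\sum_jv_j$ is continuous on $\overline D$, and $v-u$ has norm at most $\varepsilon$ in $W^{1,2}(D)\subset\mathcal F^0$. Truncating $v$ proves the density.

Choose a countable subset of $\mathcal F\cap C_b(\overline D)$ that is dense in $\mathcal F$ and whose uniform closure contains $C_c(\overline D)$. Let $E$ be the Gelfand spectrum of the uniformly closed algebra it generates. Then $E$ is a locally compact separable metrizable space that contains $\overline D$ as a dense open subset.

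Bounded elements of $\mathcal F$ form an algebra. The maps $u\mapsto u-((-\varepsilon)\vee u)\wedge\varepsilon$ turn functions vanishing at infinity on $E$ into functions of compact support. So the form is regular on $L^2(E;m)$. It is strongly local because it is given by $\frac12\mathbf D$. It therefore has an associated diffusion with no killing inside [FOT, Theorems 7.2.1 and 4.5.3].

The part of this diffusion on $\overline D$ has core $\mathcal F\cap C_c(\overline D)$ [FOT, Theorem 4.4.3]. By (W3), this core equals $\mathcal F^0\cap C_c(\overline D)$. So the part is $Y$. ∎

By (W2), $W_e$ is an order ideal, so $V=\mathrm{BL}/W_e$ is a vector lattice. It has two further properties.

- $V$ is Archimedean. Indeed, if $(u-v/n)^+\in W_e$ for all $n$, then $u^+\in W_e$ by (W1).
- If $|u|\wedge1\in W_e$, then $u\in W_e$. Indeed, $|u|\wedge n\le n(|u|\wedge1)$ for all $n\ge1$, and (W2) and (W1) apply.

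We use two standard facts about Archimedean vector lattices [LZ, §26]. One of finite dimension $N$ is lattice isomorphic to $\mathbb R^N$. One of infinite dimension contains an infinite sequence of pairwise disjoint nonzero positive elements.

**The case $N<\infty$.** There is a surjective linear lattice homomorphism $\pi:\mathrm{BL}\to\mathbb R^N$ with kernel $W_e$. Its coordinates will play the role of the branches in [CF2]. It is continuous because $W_e$ is closed.

By the second property above, all coordinates of $\pi(1)$ are positive. We rescale them so that $\pi(1)=(1,\dots,1)$. Let $\phi$ be continuous and piecewise affine with finitely many pieces. It is a linear combination of $1$, $t$ and functions $|t-t_j|$. Hence, coordinatewise,
$$\pi(\phi(u))=\phi(\pi u).\tag{6.2}$$
Truncation now shows that $\pi(\mathcal F^*)=\mathbb R^N$.

Let $(\mathcal E,\mathcal F)$ be the form of an extension. We claim that $\mathcal E=\frac12\mathbf D$ on $\mathcal F$. Given $u\in\mathcal F$, put
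$$\phi(t)=\operatorname{dist}(t,\{0,\pi_1u,\dots,\pi_Nu\}).$$
By (6.2), $\phi(u)\in\mathcal F^0$. Let $J$ run over the maximal open intervals on which $\phi$ is affine, and put $u_J=\int_0^u1_J(t)\,dt\in\mathcal F$. Then $u=\sum_Ju_J$ and $\phi(u)=\sum_J\pm u_J$.

The $u_J$ are mutually $\mathcal E$-orthogonal. When each $1_J$ is replaced by a continuous function with compact support in $J$, this is the chain rule for strongly local forms [FOT, Theorem 3.2.2]. It follows for the $u_J$ by taking weak limits in one argument at a time. Hence, by (6.1),
$$\mathcal E(u,u)=\mathcal E(\phi(u),\phi(u))=\tfrac12\mathbf D(\phi(u),\phi(u))=\tfrac12\mathbf D(u,u).$$

By (6.1) again, $\mathcal F=\mathcal F^*\cap\pi^{-1}(L)$, where $L=\pi(\mathcal F)$. So $L$ determines the extension.

For $v\in\mathbb R^N$ put $v_0=0$. Partition $\{0,1,\dots,N\}$ by placing $i$ and $j$ in one block when $v_i=v_j$ for all $v\in L$. Since $L$ is not a finite union of proper subspaces, some $v\in L$ takes different values on different blocks. By (6.2), $\phi(v)\in L$ for every piecewise affine $\phi$ with $\phi(0)=0$. Therefore $L$ consists of all vectors that are constant on each block and vanish on the block of $0$.

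Conversely, each partition of $\{0,\dots,N\}$ defines such an $L$, and hence an extension by Lemma 6.1. Different partitions give different forms. The partition with one block gives $Y$. The extension is conservative exactly when $\{0\}$ is a block. This yields the counts $\operatorname{Bell}(N+1)-1$ and $\operatorname{Bell}(N)$.

**The case $N=\infty$.** Truncating a disjoint sequence in $V$ gives functions $v_i\in\mathrm{BL}\setminus W_e$ with $0\le v_i\le1$ and $v_i\wedge v_j\in W_e$ for $i\ne j$. For $S\subset\mathbb N$ with at least two elements, put
$$J_S=\{u\in\mathrm{BL}:|u|\wedge v_i\in W_e\text{ for all }i\in S\},\qquad\mathcal F_S=\mathcal F^*\cap(\mathbb R+J_S).$$
By (W1) and (W2), $J_S$ is a closed order ideal that contains $W_e$. For a contraction $\phi$ we have $|\phi(c+u)-\phi(c)|\le|u|$. So $\mathcal F_S$ satisfies the hypotheses of Lemma 6.1. It contains $1$, and therefore defines a conservative extension.

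If $j\notin S$, then $v_j\in\mathcal F_S$. Suppose instead that $j\in S$ and $v_j-c\in J_S$ for a constant $c$. Take $i\in S\setminus\{j\}$. Then
$$|c|\wedge v_i\le(|v_j-c|\wedge v_i)+(v_j\wedge v_i)\in W_e .$$
Since $v_i\notin W_e$, this forces $c=0$. But then $v_j=v_j\wedge v_j\in W_e$, a contradiction.

So $\mathcal F_S$ determines $S$, and there are at least $2^{\aleph_0}$ conservative extensions. All are genuine, since $1\notin\mathcal F^0$. There are at most $2^{\aleph_0}$ extensions in total, because each is determined by its 1-resolvent, a bounded operator on the separable space $L^2(D;m)$. ∎
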